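\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tabularx}
\usepackage{float}
\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\mst}{mst}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\title{Exact Steiner Trees in the Plane for Every Constant Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the dimensions in which an arbitrarily small constant
amount of Bilu--Linial stability makes Euclidean Steiner tree
tractable. Freitag, Mohammadi, Potukuchi, and Reyzin solved
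$\gamma$-stable instances for $\gamma\ge1.562$, a range in which the
optimum uses no Steiner points. We show that in the plane a
deterministic polynomial-time algorithm finds the optimum for every
fixed $\gamma>1$. The same holds for edge-weighted graphs that exclude
a fixed minor. In three dimensions, there is a constant $\gamma_0>1$
for which exact recovery is impossible in polynomial time unless
$\mathrm{NP}=\mathrm{RP}$.

The algorithm is local search on the set of Steiner points. Its
analysis rests on an exchange theorem: the difference between two
Steiner trees splits into swaps of bounded size, with a total loss
that is a small fraction of the weight on which the trees disagree.
We prove this by grouping the differing paths by scale, contracting
shared edges and smaller scales, and applying a separator theorem to
each group.
\end{abstract}

\section{Introduction}
\label{sec:intro}

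The Steiner tree problem asks for the cheapest tree connecting a given
set of terminals, with the other vertices available as junctions. It
is NP-hard even in the plane. Bilu--Linial stability~\cite{BL12}
restricts attention to instances whose optimum survives small
multiplicative errors in the edge lengths. We ask how much stability
is needed to find that optimum exactly.

Formally, an instance is a connected graph $G=(V,E)$ with positive
edge weights $w$ and a set $K\subseteq V$ of at least two
\emph{terminals}. Put $n=|V|$. A \emph{Steiner tree} is a subtree of
$G$ containing $K$; we identify it with its edge set. The instance is
\emph{Euclidean} if $V$ is a set of points in Euclidean space, $G$ is
complete, and $w$ is the distance. Thus the available Steiner points
$V\setminus K$ are part of the input.

A \emph{$\gamma$-perturbation} is a weight function $w'$ with
$w\le w'\le\gamma w$. The instance is \emph{$\gamma$-stable} if one
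tree $T^*$ is the unique optimum for all such $w'$.

Freitag, Mohammadi, Potukuchi, and Reyzin~\cite{FMPR21} began the study
of Steiner tree in this model and solved Euclidean instances with
$\gamma\ge1.562$. They observed that every constant $\gamma>1$ could be
handled if Euclidean Steiner tree had a fully polynomial approximation
scheme, and the unconditional question remained open. The answer
depends on the dimension.

\begin{theorem}
\label{thm:main}
Fix $\gamma>1$ and $h\ge4$, and put $\eps=\min\{\gamma-1,1\}$. A
deterministic algorithm finds, in $n^{2^{O(1/\eps)}}$ time, the optimum
of every $\gamma$-stable Steiner tree instance that is
\begin{enumerate}[label=(\roman*),nosep]
\item Euclidean in $\mathbb R^2$, or
\item an edge-weighted graph with no $K_h$ minor.
\end{enumerate}
In case (ii), the implicit constant depends on $h$.
\end{theorem}

\begin{theorem}
\label{thm:hard}
There is a constant $\gamma_0>1$ such that, unless
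$\mathrm{NP}=\mathrm{RP}$, no polynomial-time algorithm finds the
optimum of every $\gamma_0$-stable Euclidean instance in $\mathbb R^3$.
This holds even for integer coordinates of polynomial magnitude.
\end{theorem}

Stability says that any other tree $T$ costs more than $T^*$ by at
least $\eps/3$ times the weight of $T\sd T^*$. An approximation scheme
cannot exploit this directly. Its error is proportional to $w(T^*)$,
which may be far larger than $w(T\sd T^*)$. Indeed, approximation
schemes exist in three dimensions~\cite{Arora98,BG21}, where
Theorem~\ref{thm:hard} applies. We need an argument in which the
shared edges contribute no error.

Contracting the shared edges removes their contribution. In a
minor-free graph, contraction preserves small separators. In the plane
the two trees may cross, but the contracted parts and the remaining
edges form a sparse string graph, which also has small separators. We
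cut $T\sd T^*$ into small pieces and exchange the two trees on one
piece at a time. An exchange may disconnect the tree. Each contracted
part on the boundary of the piece forces at most one expensive repair,
and working at one scale at a time makes these repairs affordable.
The argument runs as follows:
\[
 \begin{gathered}\text{contraction at}\\\text{each scale}\end{gathered}
 \ \Longrightarrow\
 \begin{gathered}\text{small}\\\text{separators}\end{gathered}
 \ \Longrightarrow\
 \begin{gathered}\text{bounded swaps}\\\text{with cheap repair}\end{gathered}
 \ \Longrightarrow\
 \begin{gathered}\text{exact}\\\text{recovery}\end{gathered}.
\]
In three dimensions, long chains of terminals can pass around one
another, and contracting them can produce an arbitrary graph. This is
the source of Theorem~\ref{thm:hard}.

Four points show that Steiner points matter in our range. Take the
corners of an equilateral triangle of circumradius $1$ as terminals,
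with its center as the only Steiner point. The star has weight $3$.
A tree avoiding the center has weight $2\sqrt3$, and every other
competitor trades unit edges for equally many edges of length
$\sqrt3$. The instance is therefore $\gamma$-stable for all
$\gamma<2/\sqrt3$, although a spanning tree of the terminals is not
optimal.

Section~\ref{sec:previous} reviews earlier work.
Section~\ref{sec:structure} proves the exchange theorem, and
Section~\ref{sec:algorithm} derives Theorem~\ref{thm:main} from it.
Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}, and
Section~\ref{sec:open} lists open questions. The appendices contain
the proofs of the supporting lemmas.

\section{Previous work}
\label{sec:previous}

Steiner tree is APX-hard in general metrics~\cite{CC08}. It has
polynomial-time approximation schemes in fixed-dimensional Euclidean
space~\cite{Arora98}, doubling metrics~\cite{BG21}, planar
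graphs~\cite{BKM09}, and graphs of bounded genus~\cite{BDT14}.

The closest stability result is that of Freitag et al.~\cite{FMPR21}.
They bound the degree of a Steiner point in a stable optimum from
below by an exchange argument and from above by an angle argument. For
$\gamma\ge1.562$ they conclude that the optimum is a minimum spanning
tree of the terminals. Their result applies in every dimension. To our
knowledge, Theorem~\ref{thm:hard} is the first hardness result for
Steiner tree under a constant stability factor.

Exact algorithms for all fixed $\gamma>1$ are known for planar
independent set~\cite{AABCD19} and for $k$-means and $k$-median in
doubling metrics~\cite{FKS25}. In the latter work, Friggstad,
Khodamoradi, and Salavatipour run local search with the best swap and
bound its error using only the part where two solutions differ. We
follow that plan; the exchange theorem for trees is the new
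ingredient. They also introduced stability-preserving reductions,
passing from a PCP of Paradise~\cite{Paradise21} through
three-dimensional matching to $k$-means in unbounded dimension. Our
reduction starts from their theorem and uses a similar covering
problem.

Separator-based analyses of local search were developed by Mustafa and
Ray~\cite{MR10} and by Chan and Har-Peled~\cite{CH12}. Cohen-Addad and
Mathieu~\cite{CM15} studied local search for geometric problems
including Steiner tree. We use the separator theorems of Alon,
Seymour, and Thomas~\cite{AST90} and Matou\v sek~\cite{Matousek14},
Frederickson's recursive division~\cite{Frederickson87}, and the
shifting technique~\cite{Baker94,HM85}, applied here to length scales.

\section{The structure of improving swaps}
\label{sec:structure}

\paragraph{Computational model.}
We first count arithmetic operations on exact edge weights.
Appendix~\ref{app:bits} gives polynomial bit complexity for rational
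weights or rational coordinates, without exact comparison of sums of
square roots.

\paragraph{Notation.}
We call the two cases of Theorem~\ref{thm:main} the \emph{plane case}
and the \emph{minor-free case}. Let $d$ be the shortest-path metric of
$(G,w)$. For $S\subseteq V\setminus K$, let $\mst(S)$ be the weight of
a minimum spanning tree of $K\cup S$ under $d$. For a Steiner tree $T$,
let $B(T)$ be its set of nonterminals of degree at least three.

A Steiner tree is \emph{tidy} if all its leaves are terminals. In the
plane case we also require that it be a minimum spanning tree of its
own vertex set and have no nonterminal of degree two.

\subsection{Stability and the exchange theorem}

Appendix~\ref{app:elementary} proves the next two lemmas. The
inequality in the first is the usual characterization of
stability~\cite{BL12,MMV14}.

\begin{lemma}
\label{lem:stable}
An instance is $\gamma$-stable with optimum $T^*$ if and only if every
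Steiner tree $T\ne T^*$ satisfies
$w(T\setminus T^*)>\gamma\,w(T^*\setminus T)$. If $G$ is complete and
$w$ is a metric, then stability under metric perturbations alone is
equivalent to stability.
\end{lemma}

\begin{lemma}
\label{lem:tidy}
Given $S\subseteq V\setminus K$, a tidy tree of weight at most
$\mst(S)$ can be found in polynomial time. Every tidy tree $T$ has
$\mst(B(T))\le w(T)$. A unique optimum is tidy.
\end{lemma}

The rest of this section proves the following theorem, which assumes
neither stability nor optimality.

\begin{theorem}[Exchange theorem]
\label{thm:exchange}
For $0<\eta\le1$ there is an integer $q(\eta)=2^{O(1/\eta)}$ such that
the following holds in the plane and minor-free cases. For any
distinct tidy trees $T,T^*$, there are sets
$S_1,\ldots,S_p\subseteq V\setminus K$, with $1\le p\le2n$ and
$|S_i\sd B(T)|\le q(\eta)$, such that
\[
 \sum_{i=1}^p\bigl(w(T)-\mst(S_i)\bigr)
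 \ge w(T)-w(T^*)-\eta\,w(T\sd T^*).
\]
\end{theorem}

\subsection{Strands and their scales}

Fix $T$ and $T^*$, and put $C=V(T)\cap V(T^*)\supseteq K$. A \emph{key
vertex} of either tree is a vertex that lies in $C$ or has degree at
least three in that tree. Cut each tree into paths at its key
vertices. A \emph{shared edge}, meaning an edge of $T\cap T^*$, has
both ends in $C$ and is one of these paths. We call the other paths
\emph{strands}. The \emph{old} strands partition $T\setminus T^*$, and
the \emph{new} strands partition $T^*\setminus T$. There are at most
$2n$ strands, and two strands can share only end vertices. In the plane
case, every strand is a single edge.

A key vertex $u\notin C$ lies in exactly one of the trees. Let $\pi(u)$
be a vertex of $C$ nearest to $u$ along that tree, and let $\rho(u)$ be
the length of the tree path to it. For $u\in C$, set $\pi(u)=u$ and
$\rho(u)=0$. The \emph{scale} of a strand $e$ with ends $u,v$ is
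\[
 \sigma(e)=\rho(u)+w(e)+\rho(v)>0.
\]
Part (iii) below is a charging argument in the spirit of Borchers and
Du~\cite{BD97}.

\begin{lemma}
\label{lem:scale}
Let $e$ be a strand with ends $u,v$.
\begin{enumerate}[label=(\roman*),nosep]
\item Any two of $u,v,\pi(u),\pi(v)$ are within distance $\sigma(e)$.
\item The tree path from $u$ to $\pi(u)$ consists of strands of scale
at most $\sigma(e)$.
\item The scales of all strands sum to at most $4w(T\sd T^*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The four vertices in (i) lie on a walk of length $\sigma(e)$. For the
other parts we use
\begin{equation}
\label{eq:lipschitz}
 \rho(u)\le w(e)+\rho(v).
\end{equation}
The path in (ii) meets $C$ only at its last vertex, so it contains no
shared edge. Let $f$ be a strand on it, traversed from $a$ to $b$. Then
$\rho(a)=w(f)+\rho(b)$, so
$\sigma(f)=2\rho(a)\le2\rho(u)\le\sigma(e)$.

For (iii), root $T$ at a terminal. Each key vertex $u\notin C$ of $T$
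has one parent strand and $c(u)\ge2$ child strands. Summing
\eqref{eq:lipschitz} over all these child strands gives
\[
 \sum_u c(u)\rho(u)\le w(T\setminus T^*)+\sum_u\rho(u).
\]
Since $c(u)+1\le3(c(u)-1)$, the old strands have total scale
\[
 w(T\setminus T^*)+\sum_u(c(u)+1)\rho(u)\le4w(T\setminus T^*).
\]
The same argument applies to the new strands.
\end{proof}

\subsection{Separators at one scale}

Fix $\theta>0$ and $M\ge2$. A strand $e$ is \emph{light} if
$\sigma(e)<\theta$, \emph{active} if $\theta\le\sigma(e)<M\theta$, and
\emph{heavy} otherwise.

We will partition the key vertices of both trees into \emph{classes}.
The \emph{incidence graph} $I$ has a node for each active strand and
for each class containing an end of one. Each active strand is joined
to the classes of its ends. A \emph{separator} of an $N$-node graph is
a set whose removal leaves two sets of at most $2N/3$ nodes with no
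edge between them.

\begin{theorem}[Alon--Seymour--Thomas \cite{AST90}; Matou\v sek \cite{Matousek14}]
\label{thm:separators}
An $N$-node graph with no $K_h$ minor has a separator of size at most
$h^{3/2}\sqrt N$. A string graph with $m\ge2$ edges has a separator of
size $O(\sqrt m\log m)$.
\end{theorem}

A string graph is the intersection graph of finitely many curves, or
equivalently path-connected sets, in the plane. To apply the second
bound we need three geometric facts, established in
Appendix~\ref{app:elementary}.

\begin{lemma}
\label{lem:geometry}
Every Euclidean minimum spanning tree in the plane has these properties.
\begin{enumerate}[label=(\roman*),nosep]
\item Edges meet only at common endpoints, and degrees are at most $6$.
\item A vertex within distance $\theta$ of an edge is within distance
$2\theta$ of one of its endpoints.
\item A segment of length $\ell>0$ meets at most $65$ edges of length
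at least $\ell$.
\end{enumerate}
\end{lemma}

\begin{proposition}
\label{prop:classes}
For a constant $\kappa\ge1$, absolute in the plane case and depending
only on $h$ in the minor-free case, the classes can be chosen so that:
\begin{enumerate}[label=(\alph*),nosep]
\item The two ends of a shared edge or light strand lie in one class.
\item Any two vertices of a class are joined by a sequence whose
intermediate vertices lie in $C$, and in which consecutive vertices
are within distance $2\theta$ or are the ends of a shared edge.
\item Every $N$-node induced subgraph of $I$ has a separator of size at
most $\kappa N^{2/3}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Minor-free case.}
Put two key vertices in the same class when a path of shared edges and
light strands joins them. This gives (a). For (b), list the key
vertices on such a path and replace each intermediate one, $u$, by
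$\pi(u)$. The ends of shared edges do not move, and
Lemma~\ref{lem:scale}(i) bounds the other steps.

Contract the shared edges and light strands. The active strands then
define a simple graph $H$ on the classes, which is a minor of $G$. The
graph $I$ is contained in a graph obtained from $H$ by adding nodes,
each adjacent to one node of $H$ or to two adjacent nodes of $H$. Such
additions create no $K_h$ minor when $h\ge4$.
Theorem~\ref{thm:separators} gives (c).

\emph{Plane case.}
Let $\Omega$ be the union of the key vertices, the shared edges, and
the closed disks of radius $\theta$ centered at the points of $C$. Call
its connected components \emph{regions}. A class is the set of key
vertices in one region. Both ends of a light strand $uv$ lie in the
disk around $\pi(u)$, so (a) holds.

Lemma~\ref{lem:geometry} applies to both tidy trees, and $C$ is
contained in both vertex sets. By part (i), a key vertex on a shared
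edge is one of its ends. Hence each key vertex lies in a disk or is a
region by itself. If two disks meet, their centers are within
$2\theta$. If two shared edges meet, they have a common end. If a disk
meets a shared edge, its center is within $2\theta$ of an end, by part
(ii). Following a chain of intersecting disks and edges proves (b).

For (c), take any $N$ nodes of $I$ and consider the intersection graph
of the corresponding segments and regions. This string graph contains
the induced subgraph of $I$. We count its edges.
\begin{itemize}[nosep]
\item Distinct regions are disjoint.
\item A strand meets at most $130$ strands at least as long as itself,
by part (iii).
\item A region consisting of one point meets at most $12$ strands, by
part (i).
\item A strand meets at most $18$ other regions. Indeed, it can meet a
shared edge only at a point of $C$, so it meets a disk of each such
region. By part (ii), that disk lies within distance $3\theta$ of an
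end of the strand. Disks from different regions are disjoint, and at
most nine fit around each end, by area.
\end{itemize}
There are thus at most $148N$ edges. Theorem~\ref{thm:separators} gives
a separator of size $O(N^{2/3})$.
\end{proof}

For a set $P$ of active strands, let $\partial P$ be the set of classes
that contain both an end of a strand in $P$ and an end of an active or
heavy strand outside $P$. Recursive separation gives the next lemma;
see Appendix~\ref{app:division}.

\begin{lemma}
\label{lem:division}
Suppose there are $a$ active and $a^+$ heavy strands. The active
strands can be partitioned into \emph{pieces} of size at most
$r=\lceil(396\kappa M)^3\rceil$ such that
\[
 \sum_P|\partial P|\le a/M+2a^+.
\]
\end{lemma}

\subsection{Exchanging one piece}

\begin{lemma}[Swap and repair]
\label{lem:swap}
Let $P$ be a nonempty set of active strands, with old strands
$P_{\rm old}$ and new strands $P_{\rm new}$. There is a set
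$S_P\subseteq V\setminus K$ with $|S_P\sd B(T)|\le4|P|$ and
\[
 \mst(S_P)\le w(T)-w(P_{\rm old})+w(P_{\rm new})
              +2\theta|P|+M\theta|\partial P|.
\]
\end{lemma}

\begin{proof}
Let $D$ be the set of key vertices of $T$ outside $C$ whose incident
strands all lie in $P$. Let $U$ consist of the other key vertices of
$T$ and the ends of the strands in $P_{\rm new}$. Then $C\subseteq U$.
Form a multigraph $F$ on $U$ whose edges are the shared edges, the old
strands outside $P$, and the new strands in $P$. Its weight is
$w(T)-w(P_{\rm old})+w(P_{\rm new})$. Each deleted or inserted strand
creates at most one component, so $F$ has at most $|P|+1$ components.

We connect $F$ by adding \emph{links}, where a link $xy$ costs $d(x,y)$.
Each link will join two components, so there are at most $|P|$ links in
total.

\emph{Short links.}
While two components contain vertices within distance $2\theta$, link
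those vertices. This costs at most $2\theta|P|$. By
Proposition~\ref{prop:classes}(b), afterward
\begin{equation}
\label{eq:class-connected}
 \text{vertices of $U$ in the same class lie in the same component.}
\end{equation}

\emph{Counting the remaining components.}
Fix a terminal $t_0$, and let $Z$ be a component that meets no class of
$\partial P$. We claim that $t_0\in Z$. If $Z$ contains no end of a
strand in $P$, then its vertices are key vertices of $T$ that have lost
no incident strand. As $T$ is connected, $Z$ contains $t_0$.

Otherwise, call a class \emph{good} if it contains a vertex of $Z$ that
is an end of a strand in $P$. A good class is not in $\partial P$, so
every strand with an end in it is light or belongs to $P$. Moreover,
all its vertices in $U$ lie in $Z$, by \eqref{eq:class-connected}.

Some good class contains a key vertex of $T^*$. To see this, take
$x\in Z$ that is an end of a strand in $P$, and suppose
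$x\notin V(T^*)$. Since $x\notin D$, it is also an end of an old strand
outside $P$, which must be light. By Lemma~\ref{lem:scale}(ii) and
Proposition~\ref{prop:classes}(a), the class of $x$ contains
$\pi(x)\in C$.

Now let $y,y'$ be consecutive key vertices of $T^*$, with $y$ in a good
class. If a shared edge or light strand joins them, then $y'$ is in the
same class. Otherwise their strand belongs to $P$ and is an edge of
$F$. Then $y\in Z$, so $y'\in Z$, and the class of $y'$ is good. Walking
along $T^*$ shows that the class of $t_0$ is good, which proves the
claim. By \eqref{eq:class-connected}, at most $|\partial P|+1$
components remain.

\emph{Long links.}
While two components contain vertices within distance $M\theta$, link
those vertices. This costs at most $M\theta|\partial P|$. To see that
the result is connected, map each key vertex $u$ of $T$ to $\pi(u)$ if
$u\in D$, and to itself otherwise. By Lemma~\ref{lem:scale}(i), the
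ends of a strand in $P_{\rm old}$ map to vertices of $U$ within distance
$M\theta$. All other old strands and all shared edges are in $F$. Hence
$U\cap V(T)$ lies in one component. Every other vertex $u\in U$ is an
end of an active strand, so it is within $M\theta$ of $\pi(u)\in C$.

\emph{The new Steiner points.}
Let $S_P$ consist of the nonterminals of $U$ that lie in $B(T)$ or are
ends of links or of strands in $P$. It differs from $B(T)$ only at such
ends, since every vertex of $D$ is one. There are at most $4|P|$ of
them. Each vertex of $U\setminus(K\cup S_P)$ has degree two in $T$ and
in the repaired graph. Suppressing these vertices leaves a connected
multigraph on $K\cup S_P$ in which each edge weighs at least the
distance between its ends. Its weight is therefore at least
$\mst(S_P)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exchange}]
Put $L=\lceil56/\eta\rceil$ and $M=2^L$. For a shift
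$s\in\{0,\ldots,L-1\}$, use the thresholds $\theta_j=2^{s+jL}$,
$j\in\mathbb Z$. Each strand $e$ is active for exactly one threshold,
denoted by $\theta(e)$. As $s$ varies, the values $\theta(e)$ are
distinct powers of two, each at most $\sigma(e)$. They sum to at most
$2\sigma(e)$. By Lemma~\ref{lem:scale}(iii), we can fix a shift with
\[
 \sum_e\theta(e)\le\frac8L\,w(T\sd T^*).
\]

Apply Lemma~\ref{lem:division} at each threshold that has an active
strand, and apply Lemma~\ref{lem:swap} to every piece. The pieces
partition the strands, so their number is between $1$ and $2n$, and
\[
 \sum_P\bigl(w(P_{\rm old})-w(P_{\rm new})\bigr)=w(T)-w(T^*).
\]
Let $a_j$ and $a_j^+$ count the active and heavy strands at $\theta_j$.
The repair terms sum to at most
\begin{align*}
 \sum_j\bigl(3\theta_ja_j+2\theta_{j+1}a_j^+\bigr)
 &=\sum_e\Bigl(3\theta(e)+2\sum_{i:\,\theta_i\le\theta(e)}\theta_i\Bigr)\\
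 &\le7\sum_e\theta(e)\le\eta\,w(T\sd T^*).
\end{align*}
The theorem follows with $q(\eta)=4r=2^{O(1/\eta)}$.
\end{proof}

\section{A local search algorithm for recovery}
\label{sec:algorithm}

Stability is monotone in $\gamma$, so we may assume $\gamma=1+\eps$ with
$0<\eps\le1$. The scales, classes, and separators occur only in the
analysis. The algorithm needs two parameters:
\[
 q=q(\eps/6),\qquad \tau=\lceil8n\ln(3n/\eps)\rceil.
\]

\begin{algorithm}[H]
\caption{Recovery of a stable Steiner tree}
\label{alg:search}
\begin{tabularx}{\linewidth}{@{}r@{\quad}X@{}}
1 & Start from any tidy tree $T$, and repeat steps 2 and 3 a total of $n^2\tau$ times.\\
2 & Among all $S\subseteq V\setminus K$ with $|S\sd B(T)|\le q$, choose one minimizing $\mst(S)$.\\
3 & Replace $T$ by a tidy tree of weight at most $\mst(S)$.\\
4 & Return $T$.
\end{tabularx}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
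The algorithm takes $n^{q+O(1)}$ time. By Lemma~\ref{lem:tidy}, the
choice $S=B(T)$ shows that the weight never increases.

Let $T^*$ be the stable optimum, and write $g(T)=w(T)-w(T^*)$. For
$T\ne T^*$, Lemma~\ref{lem:stable} gives $g(T)>\eps\,w(T^*\setminus T)$.
Hence
\begin{equation}
\label{eq:gap}
 w(T\sd T^*)=g(T)+2w(T^*\setminus T)<\frac3\eps\,g(T).
\end{equation}
Apply Theorem~\ref{thm:exchange} with $\eta=\eps/6$. Its at most $2n$
swaps have total gain at least $g(T)/2$. One of them gains at least
$g(T)/(4n)$. In particular, the next tree $T'$ satisfies
\begin{equation}
\label{eq:progress}
 g(T')\le\Bigl(1-\frac1{8n}\Bigr)g(T).
\end{equation}
The spare factor of two is used in Appendix~\ref{app:bits}.

Suppose a block of $\tau$ iterations starts at $T\ne T^*$. Let $e$ be a
heaviest edge of $T\setminus T^*$, so that $g(T)\le n\,w(e)$. By
\eqref{eq:progress}, from the end of the block onward the gap is at
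most $\eps w(e)/3$. By \eqref{eq:gap}, every such tree differs from
$T^*$ in total weight less than $w(e)$, so it does not contain $e$.
Thus each block that starts away from $T^*$ removes a different edge
permanently. There are fewer than $n^2$ edges, so the algorithm reaches
$T^*$. It then stays there, by uniqueness.
\end{proof}

\section{Hardness in three dimensions}
\label{sec:hard}

We reduce from a robust form of exact cover. An instance is a family of
$4$-element subsets of $\{1,\ldots,4t\}$. A \emph{packing} is a
subfamily of pairwise disjoint sets, and an \emph{exact cover} is a
packing of size $t$. The family is \emph{$\beta$-rigid} if it has an
exact cover $\mathcal F^*$ such that every packing $\mathcal P$
satisfies
\[
 |\mathcal F^*\setminus\mathcal P|\le\beta\,(t-|\mathcal P|).
\]
Appendix~\ref{app:cover} derives the following lemma from the stable
satisfiability theorem of~\cite{FKS25,Paradise21}.

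\begin{lemma}
\label{lem:rigid}
For some constant $\beta\ge1$, a randomized polynomial-time reduction
maps each unsatisfiable formula to a family with no exact cover. It
maps each satisfiable formula to a $\beta$-rigid family with at least
inverse-polynomial probability.
\end{lemma}

\paragraph{Construction.}
Let the sets be $F_1,\ldots,F_m$. We first draw a subgraph of the grid
$\mathbb Z^3$. For $1\le i\le4t+1$, \emph{spine} $i$ is the straight
path from $(3,i,1)$ to $(5m+2,i,1)$. The set $F_j$ has a \emph{center}
at $(5j,0,0)$. Match the five indices $i\in F_j\cup\{4t+1\}$ with the
offsets $a\in\{-2,\ldots,2\}$. For each matched pair, draw a branch from
the center in three stages.
\begin{enumerate}[nosep]
\item Go to $(5j+a,0,0)$. Go straight if $|a|\le1$, and turn at
$(5j,0,\pm1)$ and $(5j\pm2,0,\pm1)$ if $a=\pm2$.
\item Go straight to $(5j+a,i,0)$.
\item Step up to $(5j+a,i,1)$ on spine $i$.
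\end{enumerate}
Branches meet one another only at their centers and meet the spines
only at their last vertices.

Double all coordinates and insert the midpoint of every drawn edge. Let
$V$ be the resulting point set. An original vertex has no odd
coordinate and a midpoint has exactly one. Two points at distance $1$
are therefore a midpoint and an end of its edge. Every other pair is at
distance at least $\sqrt2$; we call such edges \emph{long}.

The terminals are all points other than the centers. The five unit
edges at a center are its \emph{spokes}. The remaining unit edges form
$4t+1$ disjoint trees covering the terminals, one for each spine. We
call these trees \emph{wires}. If $N$ is the number of terminals, there
are $N-4t-1$ wire edges.

For a Steiner tree $T$, let $\mu$ count the wire edges it omits, let
$\nu$ count the omitted spokes at the centers it uses, and let $\ell$
count its long edges. Its \emph{defect} is $z(T)=\mu+\nu+\ell$.

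\begin{lemma}
\label{lem:defect}
Every Steiner tree $T$ satisfies $w(T)\ge N+t-1+z(T)/7$, with equality
if $z(T)=0$. Moreover, there is a packing of at least $t-z(T)$ sets
whose spokes all belong to $T$.
\end{lemma}

\begin{proof}
Suppose $T$ uses $k$ centers. It has $N+k-1$ edges, of which
$N-4t-1-\mu+5k-\nu$ have unit length. Charging $5/4$ to every edge and
then correcting gives
\[
 w(T)=N+t-1+\frac{\mu+\nu}4
       +\sum_{\text{long }e\in T}\Bigl(w(e)-\frac54\Bigr).
\]
The first assertion follows because $\sqrt2-5/4>1/7$.

The edge count also gives $4k=4t+\mu+\nu-\ell$, so $k\ge t-\ell$. At
least $k-\nu$ centers have all five spokes in $T$. These stars and the
complete wires form a graph that is a subforest of $T$ plus $\mu$
edges. Its cycle space has dimension at most $\mu$. Every cycle
contains a center, and deleting that center lowers the dimension.
After at most $\mu$ deletions the graph is a forest. The remaining
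centers represent disjoint sets, since two sets with a common element
would close a cycle through wire $4t+1$. At least $t-z(T)$ centers
remain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Suppose the family is $\beta$-rigid. The wires and the spokes of
$\mathcal F^*$ form a Steiner tree $T^*$ of defect zero. For any Steiner
tree $T$, Lemma~\ref{lem:defect} and rigidity give
\[
 w(T)-w(T^*)\ge z(T)/7,\qquad
 w(T^*\setminus T)\le\mu+5\beta z(T)\le(1+5\beta)z(T).
\]
If $z(T)=0$, then $T$ contains $T^*$ and has the same weight, so
$T=T^*$. Put $\gamma_0=1+1/(8+40\beta)$. For $T\ne T^*$ we obtain
\[
 w(T\setminus T^*)-\gamma_0\,w(T^*\setminus T)
 \ge\frac{z(T)}7-\frac{z(T)}8>0.
\]
The instance is $\gamma_0$-stable by Lemma~\ref{lem:stable}.

If the family has no exact cover, Lemma~\ref{lem:defect} shows that no
tree has defect zero. Given a recovery algorithm, run it on the
constructed instance up to its polynomial time bound, and accept if it
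returns a Steiner tree of defect zero. Polynomially many independent
repetitions of Lemma~\ref{lem:rigid} and this test put SAT in
$\mathrm{RP}$.
\end{proof}

\section{Open questions}
\label{sec:open}

The exponent in Theorem~\ref{thm:main} is exponential in $1/\eps$
because the scales within one group may differ by a factor of
$2^{\Theta(1/\eps)}$. Do swaps of size polynomial in $1/\eps$ suffice?
Is there an algorithm with running time $f(\eps)\,n^{O(1)}$? In three
dimensions, Theorem~\ref{thm:hard} places the stability threshold
strictly above $1$ but does not locate it. Our repair step also uses
the fact that all terminals belong to one component, and we do not know
whether Theorem~\ref{thm:main} extends to Steiner forest.

\appendix
\section{Supporting details for recovery}

\subsection{Elementary facts}
\label{app:elementary}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
Every $\gamma$-perturbation satisfies
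\[
 w'(T)-w'(T^*)\ge w(T\setminus T^*)-\gamma\,w(T^*\setminus T),
\]
with equality when exactly the edges of $T^*$ are multiplied by
$\gamma$. This proves the first statement.

Now suppose $w$ is a metric and $T^*$ is uniquely optimal under all
metric $\gamma$-perturbations. Let $w'$ be any $\gamma$-perturbation,
with shortest-path metric $d'$. Then $w\le d'\le w'$, so $T^*$ is
uniquely optimal under $d'$. If an edge $e\in T^*$ had $d'(e)<w'(e)$, we
could replace it by a shortest path avoiding $e$ and extract a different
Steiner tree of no greater $d'$-weight. Hence
$w'(T^*)=d'(T^*)<d'(T)\le w'(T)$ for all $T\ne T^*$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tidy}]
In the minor-free case, expand the edges of a minimum spanning tree of
$K\cup S$ into shortest paths. Take a spanning tree of their union and
repeatedly delete nonterminal leaves. In the plane case, while the
minimum spanning tree has a nonterminal of degree at most two, remove
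that point and recompute the tree. The triangle inequality shows that
the weight does not increase.

Suppressing the degree-two nonterminals of a tidy tree $T$ gives a tree
on $K\cup B(T)$, which proves the second claim. Finally, if a tree is
not tidy, one of the operations above produces a different tree of no
greater weight.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:geometry}]
Part (i) is classical; see~\cite{PS85}. We use the cut property: after
deleting an edge $f$ from the tree, no two vertices in different
components are closer than $|f|$.

For (ii), let $t$ be a vertex within $\theta$ of a point $x$ on the edge
$uv$. Suppose $|tu|,|tv|>2\theta$. Then $|xu|,|xv|>\theta$, so
\[
 |tu|\le\theta+|xu|<|xv|+|xu|=|uv|.
\]
Likewise $|tv|<|uv|$. One of these pairs violates the cut property for
$uv$.

For (iii), choose a point where each of the edges meets the segment,
and record the direction from that point to the farther endpoint of the
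edge. Divide the segment into $5$ equal parts and the directions into
$13$ equal arcs, each of angle less than $1/2$. Among more than $65$
edges, two agree in both choices. Call them $e=p'p$ and $f=q'q$, where
$|e|\le|f|$, the meeting points are $x$ and $y$, and the farther
endpoints are $p$ and $q$.

Two vectors of lengths $a\ge b$ at angle at most $1/2$ differ by at most
$a-b/2$. The vectors $p-x$ and $q-y$ have lengths in $[\ell/2,|f|]$. The
vectors $p'-x$ and $q'-y$ have lengths at most $|f|/2$. Therefore
\[
 |pq|\le\frac\ell5+|f|-\frac\ell4<|f|,\qquad
 |p'q'|\le\frac\ell5+\frac{|f|}2<|f|.
\]
Deleting $f$ separates $q$ from $q'$ and leaves $p$ and $p'$ together.
One of the pairs $pq$ and $p'q'$ then violates the cut property.
\end{proof}

\subsection{Division into pieces}
\label{app:division}

\begin{proof}[Proof of Lemma~\ref{lem:division}]
Put $\delta=1/(18M)$, so that $\kappa r^{-1/3}\le\delta/22$. The graph
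$I$ has $N\le3a$ nodes. Start with its whole node set. While a current
set $X$ has more than $r$ nodes, take a separator $Z$ of $I[X]$ with
sides $X_1,X_2$, and replace $X$ by $X_1\cup Z$ and $X_2\cup Z$. By
Proposition~\ref{prop:classes}(c), each new set has size at most
$3|X|/4$, and their total size is at most $(1+\kappa|X|^{-1/3})|X|$.
Along any branch of the recursion, the product of these factors is at
most
\[
 \exp\Bigl(\kappa r^{-1/3}\sum_{i\ge0}(3/4)^{i/3}\Bigr)
 \le e^{\delta/2}\le1+\delta.
\]
We obtain sets $V_i$ of size at most $r$ and total size at most
$(1+\delta)N$. Every node and every edge of $I$ lies within some $V_i$.

Call a node \emph{repeated} if it lies in at least two sets. There are
at most $\delta N$ repeated nodes, with at most $2\delta N$ occurrences
in total. Make each repeated strand a piece by itself. These pieces
contribute at most $2\delta N$ to $\sum_P|\partial P|$. For each $i$,
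let the unrepeated strands in $V_i$, if any, form a piece $P_i$.

Every class in $\partial P_i$ lies in $V_i$, because it is adjacent to
an unrepeated strand of $V_i$. Repeated classes therefore contribute at
most $2\delta N$ to $\sum_i|\partial P_i|$. An unrepeated class belongs
to at most one $\partial P_i$, and all its active strands lie in that
$V_i$. It must then contain an end of a repeated or heavy strand. There
are at most $2\delta N+2a^+$ such classes. The total is at most
$6\delta N+2a^+\le a/M+2a^+$.
\end{proof}

\subsection{Bit complexity}
\label{app:bits}

By monotonicity, we may replace $\eps$ by a fixed rational number in
$[\eps/2,\eps]$. For rational edge weights, every quantity computed is a
sum of polynomially many input weights, so exact arithmetic takes
polynomial bit time.

For rational points in the plane, minimum spanning trees and tidy trees
can be computed by comparing squared distances. Only the minimization
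in step 2 compares sums of square roots. Let $\lambda$ be the least
distance between two input points. Evaluate each $\mst(S)$ to additive
error $\eps\lambda/(48n)$, which requires polynomially many bits. The
chosen set is then within $\eps\lambda/(24n)$ of the best one.

By \eqref{eq:gap}, every $T\ne T^*$ has $g(T)>\eps\lambda/3$. The loss
is thus at most $g(T)/(8n)$, and \eqref{eq:progress} still holds. If
$T=T^*$, the next tree has gap less than $\eps\lambda/3$, so it is again
$T^*$.

\section{Rigid exact cover}
\label{app:cover}

We use the following theorem, which combines Paradise's smooth and
strong PCPs~\cite{Paradise21} with the isolation reduction of Valiant
and Vazirani~\cite{VV86}.

\begin{theorem}[Friggstad et al.\ {\cite[Theorem~3 of the arXiv version]{FKS25}}]
\label{thm:sat}
There are constants $B,Q,s>0$ and a randomized polynomial-time reduction
from SAT to $Q$-CNF formulas $\Phi$ in which each variable occurs at
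most $B$ times, with the following properties. If the input is
unsatisfiable, so is $\Phi$. If the input is satisfiable, then with at
least inverse-polynomial probability $\Phi$ has a unique satisfying
assignment $a^*$, and every assignment that differs from $a^*$ on a
fraction $\xi$ of the variables violates at least a fraction $s\xi$ of
the clauses.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
Discard variables that occur in no clause. Call $\Phi$ \emph{robust} if
it has the last property in Theorem~\ref{thm:sat}. There are at most $Q$
times as many variables as clauses. Hence, for robust $\Phi$, an
assignment violating $v$ clauses differs from $a^*$ in at most $Qv/s$
variables. All implicit constants below depend only on $B,Q,s$.

\emph{Reducing the arity.}
Replace each clause $\ell_1\vee\cdots\vee\ell_Q$ by new variables
$y_1,\ldots,y_Q$ and the constraints
\[
 y_1=\ell_1,\qquad y_i=y_{i-1}\vee\ell_i\ \ (2\le i\le Q),\qquad y_Q=1.
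\]
Each constraint involves at most three variables, and each variable
occurs in $O(1)$ constraints. Satisfying assignments extend uniquely;
extend $a^*$ in this way. An assignment violating $v$ constraints
violates at most $v$ original clauses. For robust $\Phi$, it therefore
has $O(v)$ wrong original variables. A new variable can be wrong only if
its clause has a wrong original variable or a violated constraint. Thus
$O(v)$ variables are wrong in total.

\emph{The set family.}
We use the cycle gadget from the classical reduction to
three-dimensional matching~\cite{GJ79}. Let a variable $x$ occur in the
constraints $c_1,\ldots,c_k$. Give it its own \emph{cycle elements}
$p_1,\ldots,p_{2k}$, with $p_{2k+1}=p_1$, its own padding elements
$q_1,\ldots,q_k$, and elements $(x,c_i,b)$ for $b\in\{0,1\}$. Its sets
are
\[
 \{p_{2i-1+b},\ p_{2i+b},\ q_i,\ (x,c_i,b)\}
 \qquad(1\le i\le k,\ b\in\{0,1\}).
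\]
A constraint $c$ on $j$ variables has $4-j\ge1$ private elements. For
each assignment $\alpha$ to its variables that satisfies it, add the set
consisting of these private elements and the $j$ elements
$(x,c,1-\alpha(x))$. The universe has size $4t$, where $t$ is the number
of constraints plus the number of variable occurrences.

Given a packing $\mathcal P$, call a variable \emph{settled} if all its
cycle elements are covered. The packing then uses all its sets with one
value of $b$ and none with the other. Let $a(x)$ be that value, and
define $a$ arbitrarily on the unsettled variables. Call a constraint
\emph{settled} if its variables are settled and its private elements
are covered. By disjointness, the set chosen for it has
$\alpha(x)=a(x)$ for each of its variables. In particular, $a$ satisfies
it. An exact cover therefore yields a satisfying assignment.
Conversely, each satisfying assignment selects an exact cover.

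\emph{Rigidity.}
Suppose $\Phi$ is robust, and let $\mathcal F^*$ be the exact cover
selected by $a^*$. A packing of size $t-\Delta$ leaves $4\Delta$
elements uncovered, so $O(\Delta)$ variables and constraints are
unsettled. Hence $a$ violates $O(\Delta)$ constraints and differs from
$a^*$ in $O(\Delta)$ variables. A set of
$\mathcal F^*\setminus\mathcal P$ belongs to an unsettled or wrong
variable, to an unsettled constraint, or to a constraint containing a
wrong variable. There are $O(\Delta)$ such sets, so the family is
$\beta$-rigid for a constant $\beta$.
\end{proof}

\end{document}
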